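\documentclass[reqno,fleqn,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Sp}{\mathbb S^2}
\newcommand{\e}{\varepsilon}
\newcommand{\m}{\boldsymbol m}
\newcommand{\n}{\boldsymbol n}
\newcommand{\bb}{\boldsymbol b}
\newcommand{\bj}{\boldsymbol j}
\newcommand{\et}{\mathbf e_3}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Symmetry of baby multi-Skyrmions]{Symmetry and symmetry breaking\\ for baby multi-Skyrmions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the planar Skyrme energy
\[
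E_\e(\m)=\int_{\R^2}\Big(|\nabla\m|^2+\e|\partial_1\m\times\partial_2\m|^2+\e V(1-m_3)\Big)\,dx
\]
of maps $\m\colon\R^2\to\Sp$ of degree $d\ge2$. Simulations by Piette, Schroers and Zakrzewski, and by Weidig, predict that the minimizer of degree two is a rotationally symmetric ring. We prove this for $0<\e\ll1$, together with uniqueness and a stability estimate, for a class of potentials which contains both standard choices. In the same regime we determine which rings of higher degree are stable: all of them for the potential $1-m_3^2$, and only those with $d\le3$ for the potential $2(1-m_3)$. For the latter, symmetric minimizers are excluded for all $d\ge 4$ at weak and at strong coupling, and for all large $d$ at every coupling.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The energy and the degree}

Given $\m\colon\R^2\to\Sp\subset\R^3$ and $\e>0$, the planar (or baby) Skyrme energy is
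\begin{align}
E_\e(\m)&=D(\m)+\e F(\m),\qquad F=S+A,\label{eq:E}\\
D(\m)&=\int_{\R^2}|\nabla\m|^2,\qquad S(\m)=\int_{\R^2}J^2,\qquad A(\m)=\int_{\R^2}V(1-m_3),\nonumber
\end{align}
where $J=\m\cdot\partial_1\m\times\partial_2\m$. Throughout, the potential satisfies
\begin{equation}\label{eq:V}
V\in C^2([0,2]),\qquad V(0)=0,\qquad V'(0)=2,\qquad V>0\text{ on }(0,2).
\end{equation}
The main examples are
\begin{equation}\label{eq:Vtheta}
V_\theta(t)=2t-\theta t^2,\qquad 0\le\theta\le1 .
\end{equation}
The value $\theta=0$ gives the original model of \cite{PSZ}. The value $\theta=1$ gives the two-vacuum potential $1-m_3^2$ of \cite{Weidig}.

The degree of $\m$ is $\frac1{4\pi}\int J$. For a map of degree $d$ one has the identity of Belavin and Polyakov \cite{BP},
\begin{equation}\label{eq:BP}
D(\m)=8\pi d+\int_{\R^2}|\beta(\m)|^2,\qquad \beta(\m)=\partial_1\m+\m\times\partial_2\m .
\end{equation}

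\begin{rem}
A dilation transforms $aD+bS+cA$, with $a,b,c>0$, into $aE_\e$ with $\e=\sqrt{bc}/a$. Hence $\e$ is the only coupling constant. The computations in \cite{PSZ} use $\e^2=0.1$.
\end{rem}

\subsection{Symmetries and rings}

We identify $\R^2$ with $\C$ and write $z=re^{i\vartheta}$. A reflection of the plane reverses the degree, so we only consider $d>0$. Let $R_\alpha$ be the rotation of angle $\alpha$ about $\et$. Energy and degree are constant on the orbits
\[
\mathcal O(\m)=\{R_\alpha\m(\cdot-a)\colon \alpha\in\R,\ a\in\R^2\}.
\]
We call $\m$ \emph{rotationally symmetric} if, after a translation, $\m(e^{i\alpha}z)=R_{\ell\alpha}\m(z)$ for some $\ell\in\mathbb Z$ and all $\alpha$. The basic examples of degree $d$ are
\begin{equation}\label{eq:ansatz}
\m=\big(\sin f(r)\,e^{-id\vartheta},\cos f(r)\big),\quad 0\le f\le\pi,\quad f(0)=\pi,\quad f(\infty)=0 .
\end{equation}
A \emph{ring} of degree $d$ is a minimizer of $E_\e$ among the maps \eqref{eq:ansatz}. The question addressed here is whether rings remain minimizing, or at least stable, once the symmetry constraint is removed.

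\subsection{Weak coupling: formal picture}

Write $\m=\Phi(w)$, where
\[
\Phi(w)=\Big(\frac{2w}{1+|w|^2},\frac{1-|w|^2}{1+|w|^2}\Big),\qquad\text{so that}\quad \beta(\m)=2\,d\Phi(w)[\bar\partial w].
\]
As $\e\to0$, identity \eqref{eq:BP} forces $w$ to become rational. Finiteness of $A$ then requires $w=O(|z|^{-2})$ at infinity. We denote by $\mathcal R_d$ the set of maps $\Phi(w)$ with $w$ rational of degree $d$ and $w=O(|z|^{-2})$. Note that $\mathcal R_1$ is empty.

One expects the limit problem to be the minimization of $F$ over $\mathcal R_d$. Its symmetric candidate is
\[
\n_*=\Phi\big((\rho_d/z)^d\big),\qquad \gamma_d:=F(\n_*).
\]
Since $S$ and $A$ scale like $\rho^{-2}$ and $\rho^2$, the best radius $\rho_d>0$ is determined by $S(\n_*)=A(\n_*)$. For instance, $V=V_0$ gives $\rho_2=\sqrt2$ and $\gamma_2=8\pi^2$.

\subsection{Admissible maps and main results}

We work in
\[
\mathcal W=\{\m\colon\R^2\to\Sp\ \colon\ \m-\et\in H^1(\R^2),\ J\in L^2(\R^2)\}.
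\]
On this set the degree is an integer \cite{BN}, and $\mathcal W_d$ denotes the subset of maps of degree $d$. Distances are measured in $H^1(\R^2)$. Rings exist for all $\e>0$ and $d\geq 2$, see Lemma~\ref{l:ring}.

\begin{theorem}\label{t:two}
Assume \eqref{eq:V} and
\begin{equation}\label{eq:mono}
t\mapsto t^{-3/2}V(t)\quad\text{is nonincreasing on }(0,2],
\end{equation}
as is the case for all potentials \eqref{eq:Vtheta}. There are $\e_0,c>0$ such that, if $0<\e\le\e_0$ and $\n_\e$ is a ring of degree two, then
\begin{equation}\label{eq:global}
E_\e(\m)-E_\e(\n_\e)\ge c\,\e\min\big\{1,\dist^2(\m,\mathcal O(\n_\e))\big\}\qquad\forall\m\in\mathcal W_2 .
\end{equation}
In particular, the minimizers of $E_\e$ in $\mathcal W_2$ form a single orbit and are rotationally symmetric. As $\e\to0$ we have $\|\n_\e-\n_*\|_{H^1}\to0$ and
\[
\min_{\mathcal W_2}E_\e=16\pi+\gamma_2\e+o(\e).
\]
\end{theorem}

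In higher degrees the answer depends on the potential.

\begin{theorem}\label{t:stab}
Let $V=V_\theta$. There are thresholds $\theta_d\in(0,1)$, $d\ge4$, given by \eqref{eq:thetad}, such that the following holds for every ring $\n_\e$ of degree $d$, provided $\e$ is small in terms of $d$ and $\theta$.
\begin{enumerate}
\item If $d\in\{2,3\}$, or if $d\ge4$ and $\theta>\theta_d$, then
\begin{equation}\label{eq:local}
E_\e(\m)-E_\e(\n_\e)\ge c\,\e\dist^2(\m,\mathcal O(\n_\e))
\end{equation}
for all $\m\in\mathcal W_d$ with $\dist(\m,\mathcal O(\n_\e))\le\delta$. Here $c,\delta>0$ do not depend on $\e$.
\item If $d\ge4$ and $\theta<\theta_d$, then the second variation of $E_\e$ at $\n_\e$ takes negative values.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{t:break}
Assume \eqref{eq:V} and $V(2)>0$. There is $d_0$ such that, for all $d\ge d_0$ and all $\e>0$, no rotationally symmetric map minimizes $E_\e$ in $\mathcal W_d$. If $V=V_0$, there is $\e_0\in(0,1)$ such that the same conclusion holds for all $d\ge4$ and all $\e\notin[\e_0,1/\e_0]$.
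\end{theorem}

\begin{rem}
Three questions are not settled here. We do not know whether Theorem~\ref{t:two} extends to all $\e$ for the potentials \eqref{eq:Vtheta}. We do not know whether the stable rings of degree $d\ge3$ are global minimizers. For $V=V_0$, Theorem~\ref{t:break} leaves out finitely many degrees $d\geq 4$ in a compact range of couplings.
\end{rem}

\subsection{Relation to earlier work}\ 

\medskip\noindent\textbf{Numerical predictions.}
For $V_0$, Piette, Schroers and Zakrzewski \cite{PSZ} found symmetric minimizers in degrees one and two, and non-symmetric ones in degrees three to six. Foster \cite{Foster} later found chains of lower energy. For $V_1$, Weidig \cite{Weidig} found rings in all the degrees that he computed. Hen and Karliner \cite{HK} observed that other potentials break the symmetry already in degree two. We know of no earlier proof of symmetry in degree $d\geq 2$ for $V_0$ or $V_1$. The stability of the ring of degree three for $V_0$ contrasts with the picture at $\e^2=0.1$; see Remark~\ref{r:three}.

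\medskip\noindent\textbf{Existence.}
Minimizers of degree one were obtained by Lin and Yang \cite{LY} and by Li and Zhu \cite{LZ}, for the potential $(1-m_3)^2$. These works rely on concentration-compactness and do not describe minimizers of higher degree.

\medskip\noindent\textbf{Chiral magnets.}
The selection of a conformal map by small perturbations of $D$ was analysed for chiral skyrmions in \cite{DM,BMS}. Their local stability is proved in \cite{LM}, and their uniqueness and symmetry in \cite{DMSS,Li}. These symmetry results concern degree one. A central tool in \cite{BMS} is a linear bound for the squared distance to the conformal maps by the excess in \eqref{eq:BP}. In degree two such a bound fails \cite{DSW}; see \cite{Rupflin} for the sharp substitute. Our argument uses no estimate of this kind.

\subsection{Method of proof}

There are three ingredients.
\begin{itemize}
\item For a map in $\mathcal R_2$, the density $J$ is an explicit function on the target sphere. The limit problem then reduces to two reflection inequalities on $\Sp$, in the spirit of the polarization method \cite{BT}.
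\item The Hessian of $F$ on $\mathcal R_d$ at $\n_*$ splits into explicit blocks of size at most two.
\item The ring is only stable at order $\e$, so a Taylor expansion with cubic errors of order one is too crude. We use instead an exact identity, \eqref{eq:exact}, in which the increments of $\beta(\m)$ and $\partial_1\m\times\partial_2\m$ stay inside squares and every other term carries a factor $\e$. Similar expansions appear in uniqueness proofs for polyconvex energies \cite{SS}. No regularity of the competitor is required.
\end{itemize}

\subsection{Outline}

Sections~\ref{s:two} and~\ref{s:hess} treat the limit problem. Section~\ref{s:ring} contains compactness results and pointwise bounds for rings. The exact identity and Theorem~\ref{t:stab} are proved in Section~\ref{s:local}, and Theorems~\ref{t:two} and~\ref{t:break} in Section~\ref{s:global}. We write $\|\cdot\|$ for the norm of $L^2(\R^2)$. Unless stated otherwise, $d\geq2$ and constants depend only on $d$ and $V$.

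\section{Rational maps of degree two}\label{s:two}

Up to a translation, a rotation and a dilation of the plane, every element of $\mathcal R_2$ has the form
\[
\m^c=\Phi\big(1/(z^2+c)\big),\qquad c\in\C .
\]
These three operations leave the product $SA$ unchanged.

\begin{prop}\label{p:two}
Assume \eqref{eq:mono}. For $c\ne0$,
\begin{equation}\label{eq:SA}
S(\m^c)>\sqrt{1+|c|^2}\;S(\m^0),\qquad A(\m^c)\ge\frac{A(\m^0)}{\sqrt{1+|c|^2}} .
\end{equation}
Consequently $F\ge\gamma_2$ on $\mathcal R_2$, with equality exactly on $\mathcal O(\n_*)$.
\end{prop}

\begin{proof}
Set $\zeta=z^2+c$, $y=\m^c(z)$ and $p=\m^c(0)\neq\et$. Then
\[
1-y_3=\frac2{1+|\zeta|^2},\qquad |y-p|=\frac{2|\zeta-c|}{\sqrt{(1+|\zeta|^2)(1+|c|^2)}},
\]
and therefore
\[
J=\frac{16|\zeta-c|}{(1+|\zeta|^2)^2}=\sqrt{8(1+|c|^2)}\,(1-y_3)^{3/2}|y-p| .
\]
The map $\m^c$ covers the sphere twice. By the area formula,
\begin{align*}
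S(\m^c)&=2\sqrt{8(1+|c|^2)}\int_{\Sp}(1-y_3)^{3/2}|y-p|\,d\mathcal H^2,\\
A(\m^c)&=\frac2{\sqrt{8(1+|c|^2)}}\int_{\Sp}\frac{V(1-y_3)}{(1-y_3)^{3/2}}\,\frac{d\mathcal H^2}{|y-p|}.
\end{align*}
Both integrals are finite and have the form $I(p)=\int a(1-y_3)\,b(|y-p|)$. In the first one, $a$ and $b$ are strictly increasing. In the second one, both are nonincreasing.

If $c\neq0$, then $p\ne-\et$. Let $y\mapsto y^*$ be the reflection exchanging $p$ and $-\et$, and let $\Sigma=\{y\in\Sp\colon|y+\et|<|y-p|\}$. Pairing $y$ with $y^*$ gives
\[
I(p)-I(-\et)=\int_\Sigma\big(a(1-y_3)-a(1-y_3^*)\big)\big(b(|y-p|)-b(|y+\et|)\big)\,d\mathcal H^2 .
\]
On $\Sigma$ we have $y_3<y_3^*$. So the integrand is positive in the first case and nonnegative in the second, which proves \eqref{eq:SA}. It follows that $F\ge2\sqrt{SA}\ge\gamma_2$ on $\mathcal R_2$. Equality requires $c=0$ and $S=A$.
\end{proof}

\section{Second variation among rational maps}\label{s:hess}

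Let $\mathcal G$ be the space of Laurent polynomials
\[
g(z)=\sum_{j=-d}^{d-2}a_jz^j=g_-(z)+a_0+g_+(z),\qquad a_j\in\C,
\]
where $g_\pm$ collect the positive and the negative powers. For small $h\in\R$, define $\m_h=\Phi(w_h)\in\mathcal R_d$ by
\begin{equation}\label{eq:wh}
w_h(\rho_dz)=z^{-d}e^{-ha_0}\,\frac{1-hg_+(z)}{1+hg_-(z)} .
\end{equation}
This family is smooth in $(h,z)$. The map $\m_h-\et$ and its $h$-derivatives are $O(|z|^{-2})$, and their gradients are $O(|z|^{-3})$. The subspace
\[
\mathcal Z=i\R+\C z^{-1}\subset\mathcal G
\]
corresponds to the directions tangent to $\mathcal O(\n_*)$.

Set $v(x)=V(2/(1+e^{2x}))$ and $u(x)=\cosh^{-4}x$. Since $|v'|+|v''|\le Ce^{-2|x|}$, we may define
\begin{align*}
L_v(y)&=\frac1{4y^2}\int_\R v''(x)e^{2yx}\,dx,&&0<|y|<1,\\
L_u(y)&=\int_\R u(x)e^{2yx}\,dx=\frac{4\pi y(1-y^2)}{3\sin\pi y},&&|y|<2 .
\end{align*}
For $0<y<1$, integration by parts gives $L_v(y)=\int ve^{2yx}$. For $-d\le j\le d-2$, $j\ne-1$, let
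\[
\mu_j=\frac{L_v((j+1)/d)}{L_v(1/d)},\qquad \nu_j=\frac{L_u((j-1)/d)}{L_u(1/d)},\qquad M_j=\mu_j+\nu_j .
\]

\begin{lem}\label{l:hess}
We have $F(\m_h)=\gamma_d+\frac{\gamma_d}{2d^2}H(g)\,h^2+o(h^2)$, where, with $c_j=(j+1)a_j$,
\begin{equation}\label{eq:H}
H(g)=4(\re a_0)^2+\sum_{j\ne0,-1}M_j|c_j|^2+4\sum_{j=2}^{d-2}\re(c_jc_{-j}).
\end{equation}
\end{lem}

\begin{proof}
We expand the ratios $A(\m_h)/A(\n_*)$ and $S(\m_h)/S(\n_*)$. They are invariant under dilations, so we may replace $\rho_d$ by $1$. The decay noted above allows two differentiations under the integrals. For fixed $z\neq0$,
\[
-\log w_h=d\log z+hg+\tfrac12h^2(g_+^2-g_-^2)+O(h^3).
\]
Let $\langle\cdot\rangle$ denote the mean over $|z|=r$. The function $g_+^2-g_-^2$ has no constant term, so it will not contribute. Set $x=d\ln r$, $G=zg'/d$ and $p_j=\re(a_ja_{-j})$. Then
\begin{align*}
\langle(\re g)^2\rangle&=(\re a_0)^2+\frac12\sum_{j\ne0}|a_j|^2r^{2j}+\sum_{j\ge1}p_j,\\
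\langle\re g\,\re G\rangle&=\frac1{2d}\sum_j j|a_j|^2r^{2j},\\
\langle2|G|^2+4(\re G)^2\rangle&=\frac4{d^2}\Big(\sum_j j^2|a_j|^2r^{2j}-\sum_{j\ge1}j^2p_j\Big).
\end{align*}

The density of $A$ is $v(-\ln|w_h|)$. The mean of its coefficient of $h^2$ is $\frac12v''(x)\langle(\re g)^2\rangle$. We integrate against $e^{2x/d}dx$, using $\int v''=0$ for $j=-1$, and get
\begin{align}\label{eq:Aexp}
\frac{A(\m_h)}{A(\n_*)}&=1-\frac{2h}d\re a_0\\
&\quad+\frac{h^2}{d^2}\Big(2(\re a_0)^2+\sum_{j\ne0,-1}\mu_j|c_j|^2+2\sum_{j\ge1}p_j\Big)+o(h^2).\nonumber
\end{align}

The density of $S$ is $u(-\ln|w_h|)\,|w_h'/w_h|^4$. The mean of its coefficient of $h^2$ is $d^4r^{-4}$ times
\[
\tfrac12u''\langle(\re g)^2\rangle+4u'\langle\re g\,\re G\rangle+u\,\langle2|G|^2+4(\re G)^2\rangle .
\]
We integrate this expression by parts against $e^{-2x/d}dx$. The term $\nu_j|a_j|^2/d^2$ comes with the factor $(j-1)^2-4j(j-1)+4j^2=(j+1)^2$, and we obtain
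\begin{align*}
\frac{S(\m_h)}{S(\n_*)}&=1+\frac{2h}d\re a_0\\
&\quad+\frac{h^2}{d^2}\Big(2(\re a_0)^2+\sum_{j\ne0,-1}\nu_j|c_j|^2+\sum_{j\ge1}(2-4j^2)p_j\Big)+o(h^2).
\end{align*}
It remains to add the two expansions and to note that $(1-j^2)p_j=\re(c_jc_{-j})$.
\end{proof}

The form $H$ vanishes on $\mathcal Z$. We say that $H$ is \emph{positive} if $H>0$ on $\mathcal G\setminus\mathcal Z$.

\begin{prop}\label{p:sign}
If $d=2$ and \eqref{eq:mono} holds, then $H$ is positive.

Let now $V=V_\theta$. If $d\le3$, then $H$ is positive. If $d\ge4$, there is a unique $\theta=\theta_d\in(0,1)$ for which
\begin{equation}\label{eq:thetad}
\min_{2\le j\le d-2}M_jM_{-j}=4 .
\end{equation}
For $\theta>\theta_d$ the form $H$ is positive. For $\theta<\theta_d$ it is negative on some $g=a_jz^j+a_{-j}z^{-j}$ with $2\le j\le d-2$.
\end{prop}

\begin{proof}
For $d=2$ we only need $M_{-2}>0$. The choice $g=z^{-2}$ gives the maps $\m^c$, $c=h$, up to a fixed dilation. Comparing \eqref{eq:Aexp} with \eqref{eq:SA} yields $\mu_{-2}\ge-2$. Since $\nu_{-2}=5$, the first claim follows.

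For $V=V_\theta$, Euler's beta integral gives
\[
L_v(y)=\frac{2\pi(1-\theta+\theta y)}{\sin\pi y}
\]
for $0<y<1$. This extends to $-1<y<0$, because $y^2L_v(y)$ is analytic on $(-1,1)$. Hence
\[
\mu_j=(1+\tau j)\frac{\sin(\pi/d)}{\sin((j+1)\pi/d)},\qquad \tau=\frac{\theta}{d-(d-1)\theta}.
\]
For $j\ne0,-1$ this is strictly increasing in $\theta$.

All these $M_j$ are positive. This is clear for $j\ge1$. For $j\le-2$ we have $\mu_j\ge-1$, while $\nu_j>1$ because $L_u$ is even and strictly convex. By \eqref{eq:H}, this settles $d\le3$. For $d\ge4$, the block of indices $\pm j$ is positive definite if $M_jM_{-j}>4$ and indefinite if $M_jM_{-j}<4$. The left-hand side of \eqref{eq:thetad} is continuous and strictly increasing in $\theta$, so it suffices to examine the two endpoints.

For $\theta=0$, set $\sigma=\sin(\pi/d)/\sin(3\pi/d)\le1$. Then
\[
M_2=\sigma+1\le2,\qquad M_{-2}=3\sigma\frac{d^2-9}{d^2-1}-1<2 .
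\]
For $\theta=1$ we have $v=\cosh^{-2}$, and $L_v(y)=\int ve^{2yx}$ also for negative $y$. Thus $M_j=\int e^{2jx/d}\varrho(x)\,dx$, where $\varrho>0$ does not depend on $j$ and $\int\varrho=2$. The Cauchy--Schwarz inequality gives $M_jM_{-j}>4$.
\end{proof}

\begin{rem}\label{r:three}
For $V_0$, the instability comes from the coupling of the modes $j=\pm2$. When $d=3$, the mode $j=2$ adds a tail $1/z$ to $w$. This tail is not square integrable, so the mode is absent from $\mathcal G$. At positive $\e$ tails are screened and the mode has a finite cost. This is a plausible reason why \cite{PSZ} finds a non-symmetric minimizer of degree three at $\e^2=0.1$.
\end{rem}

\section{Compactness and estimates for rings}\label{s:ring}

\subsection{Weak limits}

Write $\bj(\m)=\partial_1\m\times\partial_2\m$, so that $\bj(\m)=J\m$ for sphere-valued maps. We use the classical fact that a map with $D(\m)<\infty$ and $\beta(\m)=0$ equals $\Phi(w)$ with $w$ rational. Indeed, such a map is weakly harmonic, hence smooth \cite{Helein}, and the classification in \cite{BP,Lemaire} applies.

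\begin{lem}\label{l:comp}
Let $\m_k\in\mathcal W_d$.
\begin{enumerate}
\item If $D(\m_k)+F(\m_k)$ is bounded, then $\m_k-\et$ is bounded in $H^1$. Every weak limit $\m$ belongs to $\mathcal W$, and $D$, $S$, $A$ are lower semicontinuous along the corresponding subsequence.
\item The assumption of (1) holds if $\e_k\to0$ and
\begin{equation}\label{eq:low}
E_{\e_k}(\m_k)\le8\pi d+\e_k(\gamma_d+o(1)).
\end{equation}
In that case $\m=\et$ or $\m\in\mathcal R_{d'}$ with $2\le d'\le d$, and $F(\m)\le\gamma_d$.
\item If in addition $\m\in\mathcal R_d$ and $F(\m)=\gamma_d$, then along the subsequence
\[
\|\m_k-\m\|_{H^1}\to0,\qquad F(\m_k)\to\gamma_d,\qquad \e_k^{-1}\|\beta(\m_k)\|^2\to0 .
\]
\end{enumerate}
\end{lem}

\begin{proof}
For $\m\in\mathcal W$ let $t=1-m_3=\frac12|\m-\et|^2$ and $\bar t=\min(t,1)$. By \eqref{eq:V}, we have $|\nabla\bar t|\le C\sqrt{V(t)}\,|\nabla\m|$. The Sobolev inequality $\|\bar t\|\le C\|\nabla\bar t\|_{L^1}$ gives $\|\bar t\|^2\le CDA$; compare \cite{BMS}. Since $t\le C(V(t)+\bar t^{\,2})$, the $H^1$ bound follows. Under weak $H^1$ convergence, $\bj(\m_k)\to\bj(\m)$ and $\beta(\m_k)\to\beta(\m)$ as distributions. Together with Fatou's lemma this proves (1). Statement (2) follows from \eqref{eq:BP}.

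In case (3), lower semicontinuity and \eqref{eq:low} give the last two limits, as well as $A(\m_k)\to A(\m)$ and $D(\m_k)\to D(\m)$. So $\nabla\m_k\to\nabla\m$ in $L^2$, and $\m_k-\m\to0$ in $L^4$ by interpolation. By Scheff\'e's lemma, $V(t_k)\to V(t)$ in $L^1$. The bound $t_k\le C(V(t_k)+t_k^2)$ then shows that $t_k\to t$ in $L^1$. Thus $\|\m_k-\et\|\to\|\m-\et\|$, and the convergence is strong.
\end{proof}

For a map \eqref{eq:ansatz} one has $J=d(\cos f)'/r$, and so
\begin{equation}\label{eq:core}
1+\cos f(r)=\frac1{2\pi d}\int_{B_r}J\le Cr\sqrt{S(\m)} .
\end{equation}
Hence the maps \eqref{eq:ansatz} in $\mathcal W$ form a class which is closed under the limits of Lemma~\ref{l:comp}(1).

\begin{lem}\label{l:ring}
Rings exist for every $\e>0$. Their profiles are of class $C^2$ on $(0,\infty)$, with $0<f<\pi$. For any choice of rings $\n_\e$ we have, as $\e\to0$,
\begin{equation}\label{eq:ringconv}
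\|\n_\e-\n_*\|_{H^1\cap L^\infty}\to0,\quad F(\n_\e)\to\gamma_d,\quad \e^{-1}\|\beta(\n_\e)\|^2\to0 .
\end{equation}
\end{lem}

\begin{proof}
Existence follows from Lemma~\ref{l:comp}(1). The constraint $0\le f\le\pi$ can be dropped, since replacing $f$ by $\arccos(\cos f)$ preserves the energy. Let a dot denote the derivative in $s=\ln r$, and set
\[
q=\frac{d^2\sin^2f}{r^2},\qquad \chi=\frac12V'(1-\cos f).
\]
The Euler--Lagrange equation is
\begin{equation}\label{eq:EL}
\frac{d}{ds}\big((1+\e q)\dot f\big)=d^2\big(1+\e r^{-2}\dot f^2\big)\sin f\cos f+\e r^2\chi\sin f .
\end{equation}
Thus $f\in C^2$. If $f$ touched $0$ or $\pi$, it would be constant by ODE uniqueness.

Comparison with $\n_*$ gives \eqref{eq:low}. Any weak limit as $\e\to0$ is rational and of the form \eqref{eq:ansatz}, so it equals $\Phi((\rho/z)^d)$ for some $\rho>0$. The bound $F\le\gamma_d$ forces $\rho=\rho_d$, and Lemma~\ref{l:comp}(3) applies. Uniform convergence follows from the identity in \eqref{eq:core}, because $J$ converges in $L^1$.
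\end{proof}

\subsection{Pointwise bounds}

Let $\omega(r)=\min(r,1/r)^{d-1/4}$.

\begin{prop}\label{p:point}
For small $\e$, every ring satisfies
\begin{align}
&\sin f\le C\omega,\qquad |\nabla\n_\e|\le C\omega\,\frac{1+r}r,\label{eq:pt1}\\
&|\beta(\n_\e)|\le C\frac\omega r\min\big\{\e(1+r)^2,\sqrt\e\,(1+r)\big\}.\label{eq:pt2}
\end{align}
Set $\bb_\e=\beta(\n_\e)/\e$. Every sequence $\e_k\to0$ has a subsequence along which $\nabla\n_{\e_k}\to\nabla\n_*$ and $\bb_{\e_k}\to\bb_*$ uniformly on $\R^2$, where $\bb_*$ is continuous and vanishes at infinity.
\end{prop}

\begin{proof}
Define $\psi=-\dot f/(d\sin f)$ and $y=\psi-1$. Then
\begin{equation}\label{eq:psi}
\frac{d}{ds}\ln\cot\frac f2=d\,\psi,\qquad |\nabla\n_\e|^2=q(1+\psi^2),\qquad |\beta(\n_\e)|^2=qy^2,
\end{equation}
and \eqref{eq:EL} becomes
\begin{equation}\label{eq:Ric}
(1+\e q)\dot\psi=d(\psi^2-1)\cos f+2\e q\psi(1+d\psi\cos f)-\frac{\e r^2\chi}d .
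\end{equation}
We will show that
\begin{equation}\label{eq:y}
-C\e\le y\le C\min\big\{\e(1+r)^2,\sqrt\e\,(1+r)\big\}.
\end{equation}
By \eqref{eq:ringconv} we can fix $r_0<1<R_0$ such that, for small $\e$,
\[
\cos f\le-\tfrac34\ \text{ on }(0,r_0],\qquad \cos f\ge\tfrac34\ \text{ and }\ 0\le\chi\le2\ \text{ on }[R_0,\infty).
\]

\medskip\noindent\textit{Step 1: $q$ is bounded uniformly in $\e$.}
If $r\le r_0$ and $0\le\psi\le1/d$, the first term on the right of \eqref{eq:Ric} is at least $9/8$. For small $\e$ we deduce
\[
(1+\e q)\dot\psi\ge1+2\e q\psi(1-d\psi),\qquad\text{hence}\quad \dot\psi>\psi(1-d\psi).
\]
Suppose that $\psi(s_1)<1/d$ for some $s_1\le\ln r_0$. Following the solution backwards, either $\psi$ becomes negative and stays so, or it is positive and decays exponentially. By \eqref{eq:psi}, both cases contradict $f(0)=\pi$. So $d\psi\ge1$ on $(0,r_0]$. This gives $\cot(f/2)\le Cr$ there, and $q\le C$ on $(0,\infty)$.

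\medskip\noindent\textit{Step 2: the region $r\le R_0$.}
If $r\le r_0$ and $\psi\ge2$, then \eqref{eq:Ric} gives $\dot\psi\le-\psi^2/2$. The solution would blow up backwards at a finite $s$, which is impossible. Hence $1/d\le\psi<2$ on $(0,r_0]$, and \eqref{eq:Ric} takes the form
\[
\dot y=-a(s)y+O(\e),\qquad a\ge1 .
\]
As $y$ is bounded on this half-line, we get $|y|\le C\e$. Gronwall's lemma extends this bound to $[r_0,R_0]$.

\medskip\noindent\textit{Step 3: the region $r\ge R_0$.}
For a large fixed $K$, equation \eqref{eq:Ric} gives $\dot\psi\le-\e$ whenever $0\le\psi\le1-K\e$. If $\psi\le1-K\e$ at some point, then $\psi$ is eventually negative, contradicting $f(\infty)=0$. So $y\ge-K\e$.

Suppose next that $y>0$ and $y+y^2\ge2\e r^2$ at some point. Since $d\cos f\ge3/2$ and $\chi/d\le1$, we have there
\[
(1+\e q)\dot y\ge\tfrac32(2y+y^2)-\tfrac12(y+y^2),\qquad\text{so}\quad \dot y\ge2y+\tfrac12y^2 .
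\]
In particular $\frac d{ds}\ln(y+y^2)>2$. The assumed inequalities therefore persist, and $y$ blows up at a finite $s$. This contradiction completes the proof of \eqref{eq:y}.

\medskip\noindent\textit{Step 4: conclusion.}
For small $\e$ we have $d\psi\ge d-\frac14$, and $f(1)$ stays away from $0$ and $\pi$. So \eqref{eq:pt1} and \eqref{eq:pt2} follow from \eqref{eq:psi} and \eqref{eq:y}. By \eqref{eq:Ric}, the function $y/\e$ is bounded in $C^1$ on compact subsets of $(0,\infty)$. This gives the claimed convergences locally uniformly in $\R^2\setminus\{0\}$. They are uniform on $\R^2$, because
\[
|\nabla\n_\e|+|\bb_\e|\le C\min(r,1/r)^{d-5/4}.\qedhere
\]
\end{proof}

\section{The energy near a ring and proof of Theorem~\ref{t:stab}}\label{s:local}

\subsection{An exact identity}

On the sphere we can write
\[
V(1-m_3)=U(\m):=|\m-\et|^2+W(m_3),\qquad W\in C^2([-1,1]),
\]
with $W(1)=W'(1)=0$. Fix a ring $\n=\n_\e$ with $\e$ small, and let $\bb=\bb_\e$. For $\R^3$-valued $\phi$ we have
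\begin{align*}
\beta(\n+\phi)&=\beta(\n)+\beta_{\n}'\phi+\phi\times\partial_2\phi,
&\beta'_{\n}\phi&=\partial_1\phi+\n\times\partial_2\phi+\phi\times\partial_2\n,\\
\bj(\n+\phi)&=\bj(\n)+\bj_{\n}'\phi+\bj(\phi),
&\bj'_{\n}\phi&=\partial_1\phi\times\partial_2\n+\partial_1\n\times\partial_2\phi .
\end{align*}
Define
\begin{align*}
\lambda&=\bb\cdot(\partial_1\n+2\n\times\partial_2\n)+2|\bj(\n)|^2+\tfrac12\nabla U(\n)\cdot\n,\\
K_\e(\phi)&=\int_{\R^2}\Big(2\bb\cdot\phi\times\partial_2\phi+2\bj(\n)\cdot\bj(\phi)-\lambda|\phi|^2\Big),\\
P_{\n}(\phi)&=\int_{\R^2}\phi_3^2\int_0^1(1-\sigma)W''(n_3+\sigma\phi_3)\,d\sigma .
\end{align*}
By Proposition~\ref{p:point} and \eqref{eq:ringconv}, the coefficients $\bb$, $\bj(\n)$, $\lambda$ converge uniformly, along subsequences, to continuous functions vanishing at infinity. We denote by $K_*$ the form with these limiting coefficients.

\begin{lem}\label{l:exact}
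For $\m=\n+\phi\in\mathcal W_d$,
\begin{align}
\frac{E_\e(\m)-E_\e(\n)}\e&=\frac1\e\|\beta(\m)-\beta(\n)\|^2+\|\bj(\m)-\bj(\n)\|^2\label{eq:exact}\\
&\quad+\|\phi\|^2+K_\e(\phi)+P_{\n}(\phi),\nonumber\\
E_\e(\m)-E_\e(\n)&\ge\tfrac12\|\nabla\phi\|^2-C\|\phi\|^2 .\label{eq:grad}
\end{align}
\end{lem}

\begin{proof}
By \eqref{eq:BP}, $(E_\e-8\pi d)/\e=\e^{-1}\|\beta\|^2+\|\bj\|^2+\int U$. Expanding the two squares about $\beta(\n)$ and $\bj(\n)$ gives \eqref{eq:exact}, except that $-\int\lambda|\phi|^2$ is replaced by
\[
\ell(\phi)=\int_{\R^2}\Big(2\bb\cdot\beta'_{\n}\phi+2\bj(\n)\cdot\bj'_{\n}\phi+\nabla U(\n)\cdot\phi\Big).
\]
This functional is continuous on $H^1$.

We claim that $\ell$ vanishes on fields orthogonal to $\n$. On such fields, $\e\ell$ is the first variation of $E_\e$. Away from the origin it is represented by a tangent field which shares the symmetries of $\n$, including the reflection $w(\bar z)=\overline{w(z)}$. That field is thus a radial multiple of $\partial_f\n$, and it vanishes by \eqref{eq:EL}. The claim follows, since $\n$ is Lipschitz and $C_c^\infty(\R^2\setminus\{0\})$ is dense in $H^1$.

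For scalar $\eta$, the relation $\bb\cdot\n=0$ gives $\ell(\eta\n)=2\int\lambda\eta$. As $\phi\cdot\n=-|\phi|^2/2$, we conclude that $\ell(\phi)=-\int\lambda|\phi|^2$.

The same computation, with $D$ left in its original form, gives
\begin{align*}
E_\e(\m)-E_\e(\n)&=\|\nabla\phi\|^2-\int\tilde\lambda|\phi|^2+2\e\int\bj(\n)\cdot\bj(\phi)\\
&\quad+\e\big(\|\bj(\m)-\bj(\n)\|^2+\|\phi\|^2+P_{\n}(\phi)\big).
\end{align*}
Here $\tilde\lambda=|\nabla\n|^2+2\e|\bj(\n)|^2+\frac\e2\nabla U(\n)\cdot\n$ is uniformly bounded. This implies \eqref{eq:grad} for small $\e$.
\end{proof}

\subsection{The limiting quadratic form}

For $\xi\in H^1(\R^2;\R^3)$ set
\[
\mathcal Q(\xi)=\|\bj'_{\n_*}\xi\|^2+\|\xi\|^2+K_*(\xi)+\frac12\int W''(n_{*,3})\,\xi_3^2 .
\]
For a map $\n=\Phi(w)$ of the form \eqref{eq:ansatz} and a complex function $g$, evaluated at $z/\rho_d$, let
\[
\xi[\n,g]=-d\Phi(w)[gw]=(\re g)(\et-n_3\n)-(\im g)\,\et\times\n .
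\]
This field has length $|g|\sin f$.

\begin{lem}\label{l:Q}
If $\xi\in H^1$, $\xi\cdot\n_*=0$ and $\beta'_{\n_*}\xi=0$, then $\xi=\xi[\n_*,g]$ for some $g\in\mathcal G$. Moreover,
\[
\mathcal Q(\xi[\n_*,g])=\frac{\gamma_d}{2d^2}H(g)\qquad\forall g\in\mathcal G .
\]
\end{lem}

\begin{proof}
Any tangent field can be written as $\xi[\n,g]$ away from the origin. Linearizing $\beta=2\,d\Phi(w)[\bar\partial w]$ gives
\begin{equation}\label{eq:linbeta}
\beta'_{\n}\xi[\n,g]=-2\,d\Phi(w)[\bar\partial(gw)]-2\,d^2\Phi(w)[gw,\bar\partial w].
\end{equation}
So $\beta'_{\n_*}\xi=0$ means that $g$ is holomorphic on $\C\setminus\{0\}$. For $\n_*$, the function $\sin f$ is comparable to $\min(r,1/r)^d$. By Parseval's identity on circles, $\xi\in L^2$ only allows the powers $z^j$ with $-d\le j\le d-2$.

Now fix $\m=\n_*+\phi\in\mathcal R_d$ and let $\e\to0$ in \eqref{eq:exact}, along the subsequence defining $K_*$. By \eqref{eq:ringconv} and Proposition~\ref{p:point},
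\[
F(\m)-\gamma_d=\|\bj(\m)-\bj(\n_*)\|^2+\|\phi\|^2+K_*(\phi)+P_{\n_*}(\phi).
\]
We apply this to the family \eqref{eq:wh}, for which $(\m_h-\n_*)/h\to\xi[\n_*,g]$ in $H^1\cap W^{1,\infty}$. Dividing by $h^2$ and using Lemma~\ref{l:hess} gives the second claim.
\end{proof}

\subsection{Stability and instability}

\begin{prop}\label{p:local}
Assume \eqref{eq:V} and that $H$ is positive. There are $c,\delta,\e_0>0$ such that \eqref{eq:local} holds for all $\e\le\e_0$, all rings $\n_\e$, and all $\m\in\mathcal W_d$ with $\dist(\m,\mathcal O(\n_\e))\le\delta$.
\end{prop}

\begin{proof}
Otherwise there are $\e_k\to0$, rings $\n_k$ and maps $\m_k\in\mathcal W_d$ with
\[
0<\delta_k:=\dist(\m_k,\mathcal O(\n_k))\to0,\qquad E_{\e_k}(\m_k)-E_{\e_k}(\n_k)\le\e_k\delta_k^2/k .
\]

\medskip\noindent\textit{Step 1: normalization.}
For large $k$ the $L^2$ distance from $\m_k$ to $\mathcal O(\n_k)$ is attained, because remote translates of $\n_k$ stay at a distance bounded below independently of $k$. After applying a symmetry to $\m_k$, we may assume that it is attained at $\n_k$. Then $\phi_k=\m_k-\n_k$ satisfies
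\begin{align}
&0<\|\phi_k\|\le\delta_k\le\|\phi_k\|_{H^1},\nonumber\\
&\phi_k\perp\partial_1\n_k,\ \partial_2\n_k,\ \et\times\n_k\quad\text{in }L^2 .\label{eq:orth}
\end{align}
By \eqref{eq:grad}, the fields $\xi_k=\phi_k/\|\phi_k\|$ are bounded in $H^1$. In particular $\delta_k\le C\|\phi_k\|$. We pass to a subsequence along which $\xi_k\rightharpoonup\xi$ in $H^1$ and $K_*$ is defined.

We have
\[
\xi_k\cdot\n_k=-\tfrac12\|\phi_k\|\,|\xi_k|^2\to0\quad\text{in }L^2,
\]
so $\xi\cdot\n_*=0$. Furthermore $\xi_{k,3}=\xi_k\cdot\n_k+\xi_k\cdot(\et-\n_k)$ converges to $\xi_3$ strongly in $L^2(\R^2)$. This follows from Rellich's theorem and the uniform decay of $\et-\n_k$.

\medskip\noindent\textit{Step 2: passage to the limit.}
Dividing \eqref{eq:exact} by $\|\phi_k\|^2$, we get
\begin{align}
&\frac1{\e_k}\big\|\beta'_{\n_k}\xi_k+\|\phi_k\|\,\xi_k\times\partial_2\xi_k\big\|^2+\big\|\bj'_{\n_k}\xi_k+\|\phi_k\|\,\bj(\xi_k)\big\|^2\label{eq:norm}\\
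&\qquad+1+K_{\e_k}(\xi_k)+\frac{P_{\n_k}(\phi_k)}{\|\phi_k\|^2}\le o(1).\nonumber
\end{align}
The functions $\xi_k\times\partial_2\xi_k$, $\bj(\xi_k)$ and $|\xi_k|^2$ are bounded in $L^1$. They converge as distributions to the same expressions in $\xi$. The uniform convergence and decay of the coefficients then give $K_{\e_k}(\xi_k)\to K_*(\xi)$. By Step 1, the last term on the left of \eqref{eq:norm} tends to $\frac12\int W''(n_{*,3})\xi_3^2$.

The first line of \eqref{eq:norm} is therefore bounded. The two fields inside the norms converge as distributions to $\beta'_{\n_*}\xi$ and $\bj'_{\n_*}\xi$. We infer
\[
\beta'_{\n_*}\xi=0,\qquad \mathcal Q(\xi)+1-\|\xi\|^2\le0 .
\]
By Lemma~\ref{l:Q}, $\xi=\xi[\n_*,g]$ with $g\in\mathcal G$, and $\mathcal Q(\xi)\ge0$. Since $\|\xi\|\le1$, this forces $\|\xi\|=1$ and $H(g)=0$. Hence $g\in\mathcal Z$, which means that $\xi$ is a linear combination of $\partial_1\n_*$, $\partial_2\n_*$ and $\et\times\n_*$. This contradicts the limit of \eqref{eq:orth}.
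\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:stab}]
Part (1) follows from Propositions~\ref{p:sign} and~\ref{p:local}.

For part (2), choose $g=a_jz^j+a_{-j}z^{-j}$ with $H(g)<0$ as in Proposition~\ref{p:sign}, and let $\xi_\e=\xi[\n_\e,g]$. Since $j\le d-2$, we have $\omega|g|\le C\varpi$, where $\varpi=\min(r,1/r)^{7/4}$. By \eqref{eq:pt1},
\[
|\xi_\e|+|\nabla\xi_\e|\le C\varpi\,\frac{1+r}r\in L^2\cap L^\infty(\R^2).
\]
So $\xi_\e\to\xi[\n_*,g]$ in $H^1$. Using \eqref{eq:linbeta}, the bound $|w|\,|d^2\Phi(w)|\le C|d\Phi(w)|$ and \eqref{eq:pt2}, we find
\[
\frac{|\beta'_{\n_\e}\xi_\e|}{\sqrt\e}\le C\frac{|g|\,|\beta(\n_\e)|}{\sqrt\e}\le C\varpi\,\frac{1+r}r\min\{\sqrt\e\,(1+r),1\}.
\]
The right-hand side tends to zero in $L^2$. We now insert $\m=(\n_\e+h\xi_\e)/|\n_\e+h\xi_\e|$ in \eqref{eq:exact}. Along any subsequence for which $K_*$ is defined,
\[
\lim_{\e\to0}\,\lim_{h\to0}\frac{E_\e(\m)-E_\e(\n_\e)}{\e h^2}=\mathcal Q(\xi[\n_*,g])=\frac{\gamma_d}{2d^2}H(g)<0 .
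\]
Every sequence of rings with $\e\to0$ has such a subsequence, so (2) follows.
\end{proof}

\section{Global minimizers and proofs of Theorems~\ref{t:two} and~\ref{t:break}}\label{s:global}

\begin{proof}[Proof of Theorem~\ref{t:two}]
In view of Lemma~\ref{l:ring}, only \eqref{eq:global} remains to be shown. If it fails, there are $\e_k\to0$, rings $\n_k$ and maps $\m_k\in\mathcal W_2$ with
\begin{equation}\label{eq:fail}
E_{\e_k}(\m_k)-E_{\e_k}(\n_k)<\frac{\e_k}k\min\big\{1,\dist^2(\m_k,\mathcal O(\n_k))\big\}.
\end{equation}
Then \eqref{eq:low} holds, and $\m_k-\et$ is bounded in $H^1$.

For any map in $\mathcal W$, the function $m_3J$ is the Jacobian of $(m_1,m_2)\in H^1$, so its integral is zero. Hence
\[
8\pi=\int(1-m_{k,3})J_k\le\tfrac12\|\m_k-\et\|_{L^4}^2\sqrt{S(\m_k)},
\]
and $\m_k-\et$ does not tend to zero in $L^4$. By Lions' lemma \cite[Lemma~I.1]{Lions}, a bounded sequence in $H^1(\R^2)$ with this property has, after translations, a nonzero weak limit along a subsequence. So we may assume that $\m_k\rightharpoonup\m\ne\et$.

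Lemma~\ref{l:comp}(2) gives $\m\in\mathcal R_2$ and $F(\m)\le\gamma_2$. By Proposition~\ref{p:two}, $\m\in\mathcal O(\n_*)$. Lemma~\ref{l:comp}(3) and \eqref{eq:ringconv} then imply $\dist(\m_k,\mathcal O(\n_k))\to0$. Since $H$ is positive by Proposition~\ref{p:sign}, inequality \eqref{eq:fail} contradicts Proposition~\ref{p:local}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:break}]
In this proof, constants do not depend on $d$.

\medskip\noindent\textit{Step 1: reduction to rings.}
Let $\m(re^{i\vartheta})=R_{\ell\vartheta}\m(r)$ belong to $\mathcal W_d$. Then $J=-\ell\,\partial_rm_3/r$, so $\ell\neq0$. Finite energy implies $m_3(0)=\pm1$ and $m_3(\infty)=1$, and the degree formula forces $m_3(0)=-1$ and $\ell=-d$. The map \eqref{eq:ansatz} with $f=\arccos m_3$ has the same $S$ and $A$ as $\m$, and no larger $D$. So it suffices to show that rings are not minimizers in $\mathcal W_d$.

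\medskip\noindent\textit{Step 2: competitors.}
Write $d$ as a sum of twos and threes. Cutting off the corresponding maps $\n_*$ at a large radius and placing them far apart gives
\begin{equation}\label{eq:up1}
\inf_{\mathcal W_d}E_\e\le8\pi d+C\e d .
\end{equation}

Next, every map \eqref{eq:ansatz} satisfies
\[
F=\kappa d+\int\big(J-\sqrt V\big)^2,\qquad \kappa=4\pi\int_0^2\sqrt{V(t)}\,dt .
\]
The last square vanishes for exactly one profile, which defines the well-known compacton $\boldsymbol c_d$ \cite{GP,GBB}. For this profile, $t=1-\cos f$ is given by $r^2=2d\int_t^2V^{-1/2}$ until it reaches zero, and $t=0$ afterwards. The map $\boldsymbol c_d$ is Lipschitz and equals $\et$ outside a disc. Using $d$ disjoint copies of $\boldsymbol c_1$ we get
\begin{equation}\label{eq:up2}
\inf_{\mathcal W_d}E_\e\le Cd+\e\kappa d .
\end{equation}

Suppose that a ring $\n$ is a minimizer. We have $D(\n)\ge8\pi d$ and $F(\n)\ge\kappa d$. Combining this with \eqref{eq:up1} if $\e\le1$, and with \eqref{eq:up2} if $\e\ge1$, yields
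\begin{equation}\label{eq:lin}
D(\n)+S(\n)+A(\n)\le Cd .
\end{equation}

\medskip\noindent\textit{Step 3: large degrees.}
Let $r_2$ be the first radius at which $\cos f=1/2$. Let $r_1$ be the last radius before $r_2$ at which $\cos f=-1/2$, and set $\Omega=B_{r_2}\setminus B_{r_1}$. Then $V\ge c>0$ on $B_{r_2}$, $\sin^2f\ge3/4$ on $\Omega$, and $\int_\Omega J=2\pi d$. Therefore
\[
A(\n)\ge cr_2^2,\qquad D(\n)\ge\frac{3d^2|\Omega|}{4r_2^2},\qquad S(\n)\ge\frac{4\pi^2d^2}{|\Omega|}.
\]
The product of the three terms is at least $cd^4$. This contradicts \eqref{eq:lin} when $d\ge d_0$, with $d_0$ depending only on $V$.

\medskip\noindent\textit{Step 4: the case $V=V_0$ and $4\le d<d_0$.}
Only finitely many degrees remain, and small $\e$ is covered by Theorem~\ref{t:stab}(2). For $V_0$, the compacton is given by $\sin(f/2)=(1-r^2/(4d))_+$. With $x=r^2/(4d)$ we compute, as in \cite{GBB},
\[
\frac{D(\boldsymbol c_d)}{2\pi}=\int_0^1\Big(\frac8{2-x}+2d^2(1-x)^2(2-x)\Big)dx=8\ln2+\frac76d^2 .
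\]
Suppose that rings $\n_k$ of a fixed degree $d\ge4$ are minimizers for $\e_k\to\infty$. Comparison with disjoint copies of $\boldsymbol c_2$ and $\boldsymbol c_{d-2}$ gives
\[
D(\n_k)+\e_k\big(F(\n_k)-\kappa d\big)\le D(\boldsymbol c_2)+D(\boldsymbol c_{d-2}).
\]
By Lemma~\ref{l:comp}(1) and \eqref{eq:core}, $\n_k\rightharpoonup\boldsymbol c_d$, and $D(\boldsymbol c_d)\le D(\boldsymbol c_2)+D(\boldsymbol c_{d-2})$. This inequality reads $\frac{14}3(d-2)\le8\ln2$, which is false for $d\ge4$.
\end{proof}

\end{document}
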